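# A short proof of the spectral refinement of the Bergelson–Host–Kra decomposition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moreira and Richter showed that a multi-correlation sequence of an ergodic system is, up to a null-sequence and a uniformly small error, produced by a nilsystem all of whose eigenvalues are eigenvalues of the original system. We give a short proof of this theorem. After the usual reduction to nilsystems we pass to the suspension flow. There the decomposition and the spectral inclusion both follow from Green's theorem on nilflows and one identity between Lie brackets.

## 1. Introduction

Let $(X,\mathcal B,\mu,T)$ be a measure preserving system, and write $Tf=f\circ T$ and $e(\theta)=e^{2\pi i\theta}$. Its *discrete spectrum* $\sigma(T)$ consists of those $\theta\in\mathbb T=\mathbb R/\mathbb Z$ such that $Tu=e(\theta)u$ for some non-zero $u\in L^2(X)$. Functions $f_0,\dots,f_k\in L^\infty(X)$ give rise to the *multi-correlation sequence*

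$$\alpha(n)=\int_X f_0\cdot T^nf_1\cdots T^{kn}f_k\,d\mu. \tag{1.1}$$

For $k=1$, the spectral theorem splits $\alpha$ into an almost periodic sequence with frequencies in $\sigma(T)$ and a *null-sequence*, that is, a bounded sequence $\omega$ with

$$\lim_{N-M\to\infty}\frac1{N-M}\sum_{n=M}^N|\omega(n)|=0 .$$

For ergodic $T$ and arbitrary $k$, Bergelson, Host and Kra [BHK05] obtained a similar splitting, with the almost periodic part replaced by a uniform limit of sequences coming from $k$-step nilsystems. Moreira and Richter [MR19] proved that these nilsystems can be chosen to have no eigenvalues outside $\sigma(T)$. They deduced multiple ergodic theorems along Beatty sequences, squarefree numbers and primes.

Their proof reduces to a nilsystem and then studies the orbit closure of the diagonal in a Cartesian power of it. The null-sequence is split off by a proposition of Leibman [Lei10], combined with a theorem on the connectedness of this orbit closure. The spectrum is computed from the Hall–Petresco group, Ziegler's limit formula [Zie05], and a description of the Kronecker factor of a nilsystem whose group is disconnected. A further argument treats disconnected nilmanifolds. Lian and Qiu found a counterexample to one step, [MR19, Theorem 7.1], and the corrigendum [MR23] proves a weaker substitute that suffices. We know of no other proof.

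Here we keep the reduction to nilsystems and replace everything after it by two observations.

The first is that the suspension of an ergodic nilsystem is a flow on $G/\Gamma$ with $G$ connected and simply connected. It has the same eigenvalues modulo $1$ and reproduces the correlations at integer times. So all questions of connectedness disappear, and we can work in the Lie algebra of $G$.

The second is that, in the Lie algebra, the map $g\mapsto(1,g,\dots,g^k)$ becomes the *linear* map $U\mapsto(0,U,\dots,kU)$, and that this map sends brackets to brackets:

$$\big(0,[U,V],\dots,k[U,V]\big)=\big[(U,U,\dots,U),\,(0,V,\dots,kV)\big].$$

It therefore pulls horizontal characters back to horizontal characters. Applied to one progression, this identifies the spectrum. Applied to two progressions with the same difference, it shows that the remainder is null. The auxiliary groups are specified by generators, and we never have to compute them or their commutator subgroups.

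Several ingredients come from earlier work. Factoring out the normal closure of the diagonal goes back to [BHK05] and [Lei10]. Leibman [Lei15] proves that a sequence is null by squaring it and equidistributing on a relative product. Testing ergodicity by restricting characters to generators is the method of [Zie05], and our Lie algebras are versions of the Leibman group of [GT10]; see also [Alt22]. That flows are simpler because of connectedness is exploited in [Pot11], and an embedding in a nilflow is used in [MR19] to extract roots of a nilrotation. What we add is the observation that, after suspending, the single elementary Proposition 4.2 yields the whole theorem.

**Structure of the paper:** Section 2 states the theorem, and Section 3 collects background on nilflows. Section 4 treats the case of nilflows, assuming Proposition 4.2, and Section 5 deduces the general case. The proposition is proved in Section 6.

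## 2. Statement of results

The following is [MR19, Theorem 2.1], with the ergodicity of the nilsystem made explicit. Nilsystems are defined in Section 3.1.

**Theorem 2.1.** *Suppose that $(X,\mathcal B,\mu,T)$ is ergodic, that $k\in\mathbb N$, and that $\alpha$ is the sequence (1.1) attached to $f_0,\dots,f_k\in L^\infty(X)$. Given $\epsilon>0$, one can find an ergodic $k$-step nilsystem $(Y,R)$ with $\sigma(R)\subset\sigma(T)$, a point $y\in Y$ and a function $F\in C(Y)$ such that*

$$\alpha(n)=F(R^ny)+\omega(n)+\gamma(n),$$

*where $\omega$ is a null-sequence and $\|\gamma\|_\infty<\epsilon$.*

**Remark 2.2.** Besides basic facts about lattices in nilpotent groups, the proof quotes three results: Green's theorem (Theorem 3.1), the embedding of a nilsystem in one with a connected group (Theorem 3.2), and the reduction to nilfactors (Theorem 5.1). It uses no result of [MR19] or [MR23], and none of the decomposition theorems of [BHK05, Lei10, Lei15].

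## 3. Preliminaries

### 3.1. Nilmanifolds and rational subalgebras

A *nilmanifold* is a quotient $X=G/\Gamma$ of a nilpotent Lie group by a *lattice*, meaning a discrete cocompact subgroup. It is *$k$-step* if $G$ has nilpotency class at most $k$. We write $1_X$ for the point $\Gamma$ and $\mu_X$ for the Haar measure, the unique $G$-invariant probability measure on $X$. A *nilsystem* is a nilmanifold together with the translation by an element of $G$.

Now let $G$ be connected and simply connected, so that $\exp:\mathfrak g\to G$ is a diffeomorphism. Call an element of $\mathfrak g$ *rational* if it lies in the $\mathbb Q$-span of $\log\Gamma$. Call a subspace *rational* if it is spanned by rational elements. We use the following facts from Mal'cev's theory [CG90, Section 5.1].

- The rational elements form a $\mathbb Q$-form of the Lie algebra $\mathfrak g$. Hence intersections of rational subspaces are rational, as are the subalgebras and ideals generated by rational subspaces.
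- If $\mathfrak h$ is a rational subalgebra and $H=\exp\mathfrak h$, then $H\cap\Gamma$ is a lattice in $H$, and it defines the same rational elements in $\mathfrak h$ as $\Gamma$ does. We identify $H/(H\cap\Gamma)$ with the compact set $H1_X$.
- If $\mathfrak l$ is a rational ideal and $L=\exp\mathfrak l$, then the image of $\Gamma$ is a lattice in the connected, simply connected group $G/L$. Thus $Y=G/L\Gamma$ is a nilmanifold, and the fibers of the projection $X\to Y$ are the $L$-orbits.

In the last situation each fiber carries a unique $L$-invariant probability measure. On the fiber through $g1_X$ it is the translate by $g$ of the Haar measure of $L1_X$. Averaging $f\in C(X)$ over the fibers therefore gives a continuous function $\mathbb E(f|Y)$ on $Y$. Moreover

$$\int_X f\,d\mu_X=\int_Y\mathbb E(f|Y)\,d\mu_Y, \tag{3.1}$$

because the right side defines a $G$-invariant probability measure on $X$.

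### 3.2. Nilflows and their dynamics

By a *nilflow* we mean a nilmanifold $X=G/\Gamma$ with $G$ connected and simply connected, together with the flow $T_tx=\exp(tA)x$ generated by some $A\in\mathfrak g$. We denote by $\Sigma(X)$ the set of $\theta\in\mathbb R$ for which some non-zero $u\in L^2(X)$ satisfies $T_tu=e(\theta t)u$ for all $t\in\mathbb R$.

A *horizontal character* of $X$ is a linear map $\chi:\mathfrak g\to\mathbb R$ that vanishes on $[\mathfrak g,\mathfrak g]$ and takes integer values on $\log\Gamma$. There are countably many of them, and their kernels are rational ideals. Since $\chi\circ\log$ is a homomorphism, $\widetilde\chi(g\Gamma)=\chi(\log g)\bmod1$ defines a continuous map $\widetilde\chi:X\to\mathbb T$, and

$$\widetilde\chi(T_tx)=\widetilde\chi(x)+t\chi(A). \tag{3.2}$$

**Theorem 3.1** (Green's theorem; [Gre61, AGH63], see also [Par69, Par70]). *The nilflow generated by $A$ is ergodic if and only if $\chi(A)\ne0$ for every non-zero horizontal character $\chi$. In that case it is minimal and uniquely ergodic, and*

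$$\Sigma(X)=\{\chi(A):\chi\text{ a horizontal character of }X\}.$$

### 3.3. Sections of nilflows

Let $X$ be an ergodic nilflow with $1\in\Sigma(X)$. By Theorem 3.1 there is exactly one horizontal character $p$ with $p(A)=1$. The set $X_0=\widetilde p^{\,-1}(0)$ contains $1_X$ and is invariant under $T_1$. We call $(X_0,T_1)$ the *section* of $X$. To see that every ergodic nilsystem is a section, we need a standard embedding.

**Theorem 3.2** (see [Lei05] and [BMR24, Proposition 2.1]). *An ergodic nilsystem is minimal, and it is topologically conjugate to a subsystem of a nilsystem whose group is connected and simply connected.*

**Lemma 3.3.**

(i) *Let $X$ be an ergodic $k$-step nilflow with $1\in\Sigma(X)$. Its section is an ergodic $k$-step nilsystem with discrete spectrum $\Sigma(X)\bmod1$. The map $(x,s)\mapsto T_sx$ is a Borel isomorphism $X_0\times[0,1)\to X$ taking $\mu_{X_0}\otimes\mathrm{Leb}$ to $\mu_X$.*

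(ii) *Every ergodic nilsystem is isomorphic to the section of an ergodic nilflow $X$ with $1\in\Sigma(X)$.*

*Proof.* (i) The closed subgroup $G_0=\{g\in G:p(\log g)\in\mathbb Z\}$ contains $\Gamma$ and $\exp A$, and $G_0/\Gamma=X_0$ is compact. So the section is a $k$-step nilsystem. By (3.2), the map in the statement is a Borel isomorphism. If $\nu$ is a $T_1$-invariant probability measure on $X_0$, then the image of $\nu\otimes\mathrm{Leb}$ is invariant under the flow and hence equals $\mu_X$. This determines $\nu$, so the section is uniquely ergodic and $\nu=\mu_{X_0}$.

Each element of $\Sigma(X)$ has an eigenfunction of the form $e(\widetilde\chi)$, which restricts to an eigenfunction on $X_0$. Conversely, if $0\ne u\in L^2(X_0)$ satisfies $T_1u=e(\theta)u$ with $\theta\in\mathbb R$, then $T_sx\mapsto e(\theta s)u(x)$ is an eigenfunction of the flow with eigenvalue $\theta$.

(ii) By Theorem 3.2 we may take the nilsystem to be a minimal set $K\subset G'/\Gamma'$ for the translation by $\exp A'$, with $G'$ connected and simply connected. After conjugating $\Gamma'$, we may assume that $K$ contains the base point. Consider the flow $(T_t)$ on $G'/\Gamma'\times\mathbb T$ generated by $A=(A',1)$. Let $\mathfrak g$ be the smallest rational subalgebra of $\mathfrak g'\times\mathbb R$ containing $A$, and let $X$ be the orbit of the base point under $\exp\mathfrak g$.

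No non-zero horizontal character of $X$ vanishes at $A$, since its kernel would be a smaller rational subalgebra containing $A$. So the nilflow $X$ is ergodic and minimal. It thus equals the orbit closure of the base point, which is $\bigcup_{0\le s\le1}T_s(K\times\{0\})$. The last coordinate is a horizontal character $p$ with $p(A)=1$, and the section it defines is $K\times\{0\}$. The measures correspond by the unique ergodicity shown in (i). ∎

## 4. The special case of nilflows

**Theorem 4.1.** *Let $k\in\mathbb N$, let $(X,T_t)$ be an ergodic nilflow of any step, and let $f_0,\dots,f_k\in C(X)$. There are an ergodic $k$-step nilflow $(Y,R_t)$ with $\Sigma(Y)=\Sigma(X)$ and a function $F\in C(Y)$ such that the restriction to $\mathbb N$ of*

$$\omega(t)=\int_X f_0\cdot T_tf_1\cdots T_{kt}f_k\,d\mu_X-F(R_t1_Y)$$

*is a null-sequence.*

Throughout this section $X=G/\Gamma$ and $T_t=\exp(tA)$. For $c\in\mathbb R^d$ and $U\in\mathfrak g$, put $cU=(c_1U,\dots,c_dU)\in\mathfrak g^d$. With vectors multiplied coordinatewise,

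$$[cU,c'V]=(cc')[U,V]. \tag{4.1}$$

For a finite set $C\subset\mathbb Z^d$, let $\mathfrak g_C$ be the subalgebra of $\mathfrak g^d$ generated by the subspaces $c\mathfrak g$ with $c\in C$. It is rational with respect to $\Gamma^d$, so it defines a nilmanifold $X_C\subset X^d$. The proof of Theorem 4.1 rests on the next proposition, which is proved in Section 6.

**Proposition 4.2.** *Let the nilflow $X$ be ergodic, and let $C\subset\mathbb Z^d$ be a finite set whose linear span contains $(1,\dots,1)$.*

(i) *If $\chi$ is a horizontal character of $X_C$ and $c\in C$, then $U\mapsto\chi(cU)$ is a horizontal character of $X$. If $\chi(cA)=0$ for all $c\in C$, then $\chi=0$.*

(ii) *Haar measure is the only Borel probability measure on $X_C$ that is invariant under $\exp(t\,cA)$ for all $t\in\mathbb R$ and $c\in C$.*

*Proof of Theorem 4.1.* In $\mathbb Z^{k+1}$ let $\mathbf 1=(1,\dots,1)$ and $\mathbf j=(0,1,\dots,k)$. Put

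$$\mathfrak h=\mathfrak g_{\{\mathbf 1,\mathbf j\}},\qquad Z=X_{\{\mathbf 1,\mathbf j\}}.$$

Let $\mathfrak l$ be the ideal of $\mathfrak h$ generated by $\mathbf 1\mathfrak g$; it is rational. Let $\pi:Z\to Y$ be the quotient by $L=\exp\mathfrak l$, and let $(R_t)$ be the flow on $Y$ generated by the image of $\mathbf jA$. Finally, let $f$ be the restriction of $f_0\otimes\dots\otimes f_k$ to $Z$, and set $F=\mathbb E(f|Y)$.

*Step 1: $Y$ is $k$-step.* The algebra $\mathfrak h/\mathfrak l$ is generated by the image of $\mathbf j\mathfrak g$. So it suffices to show that the iterated bracket of any $k+1$ elements $\mathbf jU_0,\dots,\mathbf jU_k$ lies in $\mathfrak l$. By (4.1) this bracket is $\mathbf j^{k+1}V$, where $V=[U_0,[U_1,\dots,[U_{k-1},U_k]\dots]]$.

For $0\le i\le k$, the element $\mathbf j^iV$ is the same bracket with $k+1-i\ge1$ of the vectors $\mathbf j$ replaced by $\mathbf 1$. It therefore lies in $\mathfrak l$. The vectors $\mathbf 1,\mathbf j,\dots,\mathbf j^k$ span $\mathbb R^{k+1}$ (Vandermonde), so $\mathbf j^{k+1}V\in\mathfrak l$ as well.

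*Step 2: $Y$ is ergodic and $\Sigma(Y)=\Sigma(X)$.* The horizontal characters of $Y$ are the horizontal characters $\chi$ of $Z$ that vanish on $\mathfrak l$, or equivalently on $\mathbf 1\mathfrak g$. If such a $\chi$ satisfies $\chi(\mathbf jA)=0$, then $\chi=0$ by Proposition 4.2(i). By Theorem 3.1, $Y$ is ergodic and $\Sigma(Y)$ consists of the numbers $\chi(\mathbf jA)$. Each of these lies in $\Sigma(X)$, being the value at $A$ of the horizontal character $U\mapsto\chi(\mathbf jU)$ of $X$.

Conversely, let $\xi$ be a horizontal character of $X$. Then $(U_0,\dots,U_k)\mapsto\xi(U_1)-\xi(U_0)$ is a horizontal character of $Z$ that vanishes on $\mathbf 1\mathfrak g$ and sends $\mathbf jA$ to $\xi(A)$.

*Step 3: $\omega$ has mean square zero.* Let $\nu_t$ be the image of $\mu_X$ under $x\mapsto(x,T_tx,\dots,T_{kt}x)$. This map sends $\exp(U)1_X$ to

$$\exp(t\,\mathbf jA)\exp(\mathbf 1U)1_Z, \tag{4.2}$$

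a point of $Z$ lying over $R_t1_Y$. Hence $\omega(t)=\int_Z\psi\,d\nu_t$, where $\psi=f-F\circ\pi$ is continuous and has average zero on every $L$-orbit.

To compute $|\omega(t)|^2$, take

$$D=\{(\mathbf 1,\mathbf 0),\ (\mathbf 0,\mathbf 1),\ (\mathbf j,\mathbf j)\}\subset\mathbb Z^{2k+2}.$$

Then $\mathfrak g_D\subset\mathfrak h\times\mathfrak h$ and $X_D\subset Z\times Z$. By (4.2), the measure $\nu_t\otimes\nu_t$ is carried by $X_D$. It is invariant under the flows generated by $(\mathbf 1,\mathbf 0)A$ and $(\mathbf 0,\mathbf 1)A$, and $\exp(s(\mathbf j,\mathbf j)A)$ maps it to $\nu_{t+s}\otimes\nu_{t+s}$. So every weak$^*$ limit point of $\frac1{b-a}\int_a^b\nu_t\otimes\nu_t\,dt$ as $b-a\to\infty$ is invariant under all three flows. By Proposition 4.2(ii) it equals $\mu_{X_D}$. Therefore

$$\lim_{b-a\to\infty}\frac1{b-a}\int_a^b|\omega(t)|^2\,dt=\int_{X_D}\psi\otimes\overline\psi\,d\mu_{X_D}. \tag{4.3}$$

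The algebra $\mathfrak g_D$ contains $(V,V)$ for all $V$ in $\mathbf 1\mathfrak g\cup\mathbf j\mathfrak g$, and hence for all $V\in\mathfrak h$. Since $[(V,V),(W,0)]=([V,W],0)$, the subspace $\{W\in\mathfrak h:(W,0)\in\mathfrak g_D\}$ is an ideal of $\mathfrak h$. It contains $\mathbf 1\mathfrak g$, so it contains $\mathfrak l$. Thus $\mathfrak l\times\{0\}$ is a rational ideal of $\mathfrak g_D$. The function $\psi\otimes\overline\psi$ has average zero on each orbit $Lz\times\{z'\}$ of the corresponding group. By (3.1), the right side of (4.3) is zero.

*Step 4: integer times.* As $s\to0$, we have $T_sf_j\to f_j$ and $R_sF\to F$ uniformly. So $\omega$ is uniformly continuous on $\mathbb R$. Given $\eta>0$, choose $\delta\in(0,1)$ such that $|\omega(t)-\omega(n)|\le\eta$ whenever $n\le t\le n+\delta$. Then

$$\sum_{n=M}^N|\omega(n)|\le(N-M+1)\eta+\frac1\delta\int_M^{N+1}|\omega(t)|\,dt .$$

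By Step 3 and the Cauchy–Schwarz inequality, the integral is $o(N-M)$. As $\eta$ was arbitrary, $(\omega(n))$ is a null-sequence. ∎

## 5. Host–Kra–Ziegler factors and the proof of Theorem 2.1

The reduction to nilsystems is the one used in [BHK05] and [MR19]. It relies on the structure theorem of Host and Kra and of Ziegler, in the following form.

**Theorem 5.1** ([HK05, Theorem 10.1], [Zie07], [BHK05, Corollary 4.5]). *Let $(X,\mathcal B,\mu,T)$ be an invertible ergodic system on a standard probability space, and let $k\in\mathbb N$. There is an increasing sequence of factors $\mathcal Z^{(m)}\subset\mathcal B$, each isomorphic to an ergodic nilsystem, with the following property. If $\mathcal Z=\bigvee_m\mathcal Z^{(m)}$, then for any $f_0,\dots,f_k\in L^\infty(X)$, replacing every $f_j$ by $\mathbb E(f_j|\mathcal Z)$ changes (1.1) by a null-sequence.*

*Proof of Theorem 2.1.* We may assume that the system is standard and invertible, by passing to the factor generated by the $f_j$ and then to its natural extension. Neither step changes $\alpha$, destroys ergodicity or adds eigenvalues. We may also assume that $|f_j|\le1$ for all $j$.

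We will use the following estimate, valid in any system. If functions $f_j$ and $f_j'$ are bounded by $1$, then by telescoping their multi-correlation sequences $\alpha$ and $\alpha'$ satisfy

$$\|\alpha-\alpha'\|_\infty\le\sum_{j=0}^k\|f_j-f_j'\|_{L^1}. \tag{5.1}$$

By Theorem 5.1, the martingale convergence theorem and (5.1), there is an $m$ such that

$$\alpha=\beta+\omega_1+\gamma_1,$$

where $\omega_1$ is null, $\|\gamma_1\|_\infty<\epsilon/2$, and $\beta$ is the multi-correlation sequence of the functions $g_j=\mathbb E(f_j|\mathcal Z^{(m)})$.

By Lemma 3.3(ii), we can identify the factor $\mathcal Z^{(m)}$ with the section $X'_0$ of an ergodic nilflow $(X',T_t)$ with $1\in\Sigma(X')$. Lemma 3.3(i) gives

$$\Sigma(X')\bmod1\ \subset\ \sigma(T). \tag{5.2}$$

Extend $g_j$ to $X'$ by setting $g_j(T_sx)=g_j(x)$ for $x\in X'_0$ and $0\le s<1$. For integer $n$ the map $T_n$ preserves $X_0'$ and commutes with $T_s$. So, by Lemma 3.3(i),

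$$\beta(n)=\int_{X'}g_0\cdot T_ng_1\cdots T_{kn}g_k\,d\mu_{X'} .$$

Choose $h_j\in C(X')$ with $|h_j|\le1$ and $\sum_j\|g_j-h_j\|_{L^1}<\epsilon/2$. Apply (5.1) to the map $T_1$ on $X'$, and Theorem 4.1 to the functions $h_j$. This yields an ergodic $k$-step nilflow $(Y',R_t)$ with $\Sigma(Y')=\Sigma(X')$ and a function $F\in C(Y')$ such that

$$\beta(n)=F(R_n1_{Y'})+\omega_2(n)+\gamma_2(n),$$

where $\omega_2$ is null and $\|\gamma_2\|_\infty<\epsilon/2$.

Since $1\in\Sigma(Y')$, the nilflow $Y'$ has a section $(Y,R)$, with $R=R_1$, and this section contains $y=1_{Y'}$. By Lemma 3.3(i) it is an ergodic $k$-step nilsystem with $\sigma(R)=\Sigma(X')\bmod1$. Hence $\sigma(R)\subset\sigma(T)$ by (5.2). The theorem follows on restricting $F$ to $Y$ and taking $\omega=\omega_1+\omega_2$ and $\gamma=\gamma_1+\gamma_2$. ∎

## 6. Horizontal characters of $X_C$

It remains to prove Proposition 4.2. We return to the notation of Section 4, and now write $\mathbf 1$ for $(1,\dots,1)\in\mathbb Z^d$. Since $\mathbf 1$ lies in the span of $C$, we have $\mathbf 1\mathfrak g\subset\mathfrak g_C$.

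*Proof of Proposition 4.2.* (i) The map $\chi_c(U)=\chi(cU)$ is linear. It vanishes on $[\mathfrak g,\mathfrak g]$, because

$$c[U,V]=[\mathbf 1U,cV]\in[\mathfrak g_C,\mathfrak g_C].$$

It takes integer values on $\log\Gamma$, because for $g\in\Gamma$

$$\exp(c\log g)=(g^{c_1},\dots,g^{c_d})\in\Gamma^d\cap\exp\mathfrak g_C .$$

So $\chi_c$ is a horizontal character of $X$.

Suppose that $\chi_c(A)=0$ for all $c\in C$. Since $X$ is ergodic, every $\chi_c$ is zero by Theorem 3.1. Then $\chi$ vanishes on a generating set of $\mathfrak g_C$ and on all brackets, so $\chi=0$.

(ii) By (i), each non-zero horizontal character $\chi$ of $X_C$ defines a non-zero linear form $(t_c)\mapsto\sum_{c\in C}t_c\,\chi(cA)$ on $\mathbb R^C$. Choose $(t_c)$ outside the kernels of these countably many forms, and put $B=\sum_{c\in C}t_c\,cA$. By Theorem 3.1, the nilflow on $X_C$ generated by $B$ is uniquely ergodic. The elements $cA$ commute by (4.1). So a probability measure that is invariant under all the translations $\exp(t\,cA)$ is invariant under this nilflow, and must be the Haar measure. ∎

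## References

[AGH63] L. Auslander, L. Green and F. Hahn, *Flows on homogeneous spaces*, Annals of Mathematics Studies 53, Princeton University Press, 1963.

[Alt22] D. Altman, *A non-flag arithmetic regularity lemma and counting lemma*, arXiv:2209.14083.

[BHK05] V. Bergelson, B. Host and B. Kra, *Multiple recurrence and nilsequences*, with an appendix by I. Ruzsa, Invent. Math. 160 (2005), 261–303.

[BMR24] V. Bergelson, J. Moreira and F. K. Richter, *Multiple ergodic averages along functions from a Hardy field: convergence, recurrence and combinatorial applications*, Adv. Math. 443 (2024). Numbering as in arXiv:2006.03558.

[CG90] L. Corwin and F. P. Greenleaf, *Representations of nilpotent Lie groups and their applications, Part I*, Cambridge University Press, 1990.

[Gre61] L. W. Green, *Spectra of nilflows*, Bull. Amer. Math. Soc. 67 (1961), 414–415.

[GT10] B. Green and T. Tao, *An arithmetic regularity lemma, associated counting lemma, and applications*, arXiv:1002.2028.

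[HK05] B. Host and B. Kra, *Nonconventional ergodic averages and nilmanifolds*, Ann. of Math. (2) 161 (2005), 397–488.

[Lei05] A. Leibman, *Pointwise convergence of ergodic averages for polynomial sequences of translations on a nilmanifold*, Ergodic Theory Dynam. Systems 25 (2005), 201–213.

[Lei10] A. Leibman, *Multiple polynomial correlation sequences and nilsequences*, Ergodic Theory Dynam. Systems 30 (2010), 841–854.

[Lei15] A. Leibman, *Nilsequences, null-sequences, and multiple correlation sequences*, Ergodic Theory Dynam. Systems 35 (2015), 176–191.

[MR19] J. Moreira and F. K. Richter, *A spectral refinement of the Bergelson–Host–Kra decomposition and new multiple ergodic theorems*, Ergodic Theory Dynam. Systems 39 (2019), 1042–1070.

[MR23] J. Moreira and F. K. Richter, Corrigendum to [MR19], Ergodic Theory Dynam. Systems, published online 1 September 2023.

[Par69] W. Parry, *Ergodic properties of affine transformations and flows on nilmanifolds*, Amer. J. Math. 91 (1969), 757–771.

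[Par70] W. Parry, *Dynamical systems on nilmanifolds*, Bull. London Math. Soc. 2 (1970), 37–40.

[Pot11] A. Potts, *Multiple ergodic averages for flows and an application*, Illinois J. Math. 55 (2011); arXiv:0910.3687.

[Zie05] T. Ziegler, *A non-conventional ergodic theorem for a nilsystem*, Ergodic Theory Dynam. Systems 25 (2005), 1357–1370.

[Zie07] T. Ziegler, *Universal characteristic factors and Furstenberg averages*, J. Amer. Math. Soc. 20 (2007), 53–97.
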